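\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Mach}{\mathcal{M}}
\newcommand{\arc}[2]{\xrightarrow{\,#1\,\mid\,#2\,}}

\title{Well quasi-orders and the conjugacy of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two languages $K$ and $L$ are conjugate if $XK=LX$ for some non-empty
language $X$. We prove that conjugacy is undecidable for finite sets of
binary words, even when $K$ is obtained from $L$ by adding one word. The same
construction shows that the largest solution of $XK\subseteq LX$, which is
regular by a theorem of Kunc based on well quasi-orders, cannot be computed
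from $K$ and $L$. We also use well quasi-orders to obtain two positive
results. Conjugate regular languages are always conjugate through a regular
language, so that conjugacy is exactly as hard as the halting problem. For a
fixed regular $L$, only finitely many languages occur as the largest solution
of $XK\subseteq LX$ when $K$ ranges over all languages.
\end{abstract}

\noindent
\textbf{Keywords:} formal languages, well quasi-orders, language equations,
conjugacy, undecidability

\section{Introduction}

A quasi-order $\leq$ is a \emph{well quasi-order} (\emph{wqo}) when each
infinite sequence $s_1,s_2,\ldots$ has two terms $s_i\leq s_j$ with $i<j$.
The basic examples are those of Dickson for vectors, of Higman for words
\cite{Hig} and of Kruskal for trees \cite{Kru}.

The role of wqo's in language theory comes from a theorem of Ehrenfeucht,
Haussler and Rozenberg \cite{EHR}: a language that is closed upwards under a
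wqo compatible with concatenation is regular. This has prompted a long search
for derivation relations that are wqo's \cite{BEH,DV,EHR,Hau,KK}. For
instance, D'Alessandro, Richomme and Varricchio \cite{DRV} determined the
words $w$ whose shuffle closure is well quasi-ordered by shuffling in further
copies of $w$. A regularity proof by wqo's does not come with an automaton,
however, and in each application one has to ask whether an automaton can be
found.

A prominent case is that of language inequalities. Using Kruskal's theorem,
Kunc \cite{Kunc05} proved that the largest solution of
$$XK\subseteq LX$$
is regular whenever $L$ is regular. The problem of computing this solution
from regular $K$ and $L$ was left open. Ly and Wu \cite{LW} solved it in two
special cases, one of which is that $L$ is a code with finite decoding delay.

The corresponding equation $XK=LX$ defines the \emph{conjugacy} of languages.
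Its largest solution need not be recursively enumerable, even when $K=L$ is
finite: this is Kunc's negative answer to Conway's problem \cite{Kunc07}.
Conjugacy was studied for two-element sets by Cassaigne, Karhum\"aki and
Ma\v{n}uch \cite{CKM}, and proved decidable for finite biprefix codes by
Cassaigne, Karhum\"aki and Salmela \cite{CKS}. For regular $K$ and $L$, Kunc
showed that the existence of a solution \emph{containing the empty word} is
undecidable. To our knowledge, the decidability of conjugacy itself has
remained open, both for regular and for finite languages; see the surveys
\cite{KuncS,KO}. In this paper we answer both problems in the negative,
already for finite sets.

\begin{definition}
Let $K,L\subseteq A^*$. We denote by $\Sol(K,L)$ the largest solution of
$XK\subseteq LX$ and by $\Con(K,L)$ the largest solution of $XK=LX$. We say
that $K$ and $L$ are \emph{conjugate} if $\Con(K,L)\neq\emptyset$.
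\end{definition}

Both largest solutions exist, since a union of solutions is a solution. Our
main theorem is as follows.

\begin{theorem}\label{main}
From a two-counter machine $\Mach$ one can compute a finite set
$L\subseteq\{a,b\}^+$ and a word $z\in\{a,b\}^+$ such that, for
$K=L\cup\{z\}$, the following conditions are equivalent:
\begin{enumerate}
\item[i.] $\Mach$ halts;
\item[ii.] $K^n=L^n$ for some $n\geq1$;
\item[iii.] $XK=LX$ has a finite non-empty solution;
\item[iv.] $XK\subseteq LX$ has a non-empty solution.
\end{enumerate}
\end{theorem}

We complete it by two positive results, both proved with wqo's. The first
says that the irregularity found in \cite{Kunc07} disappears after
multiplication by a power of $L$.

\begin{theorem}\label{regconj}
Let $K$ and $L$ be non-empty regular languages. For all large $n$, the
language $L^n\,\Con(K,L)$ is regular. In particular, if $K$ and $L$ are
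conjugate, then $XK=LX$ has a non-empty regular solution.
\end{theorem}

The second strengthens the theorem of \cite{Kunc05}.

\begin{theorem}\label{fixedL}
For every regular language $L\subseteq A^*$ there are regular languages
$K_1,\ldots,K_r$ and $X_1,\ldots,X_r$ such that, for every $K\subseteq A^*$,
$$\Sol(K,L)=\bigcup\,\{X_i\mid K\subseteq K_i\}.$$
\end{theorem}

Thus, for each fixed regular $L$, some algorithm computes $\Sol(K,L)$ from an
automaton for $K$. By the last part of the next statement, such an algorithm
cannot be found from $L$.

\begin{corollary}\label{cor}
Each of the following properties of a pair $K,L$ is complete for the
recursively enumerable sets, both for regular languages and for finite
subsets of $\{a,b\}^+$:
\begin{enumerate}
\item $K$ and $L$ are conjugate;
\item $XK=LX$ has a finite non-empty solution;
\item $\Sol(K,L)\neq\emptyset$;
\item $K^i=L^j$ for some $i,j\geq1$.
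\end{enumerate}
Moreover, no algorithm computes from finite sets $K$ and $L$ an automaton for
$\Sol(K,L)$, or even an upper bound on the size of its minimal automaton.
\end{corollary}

The proof of Theorem~\ref{main} uses three known ideas. A word of $X$ is seen
as a queue, to which one player appends words of $K$ while another removes
words of $L$ \cite{Kunc05,LW}. Errors in a computation are detected by the
weights of paths, as in the work of Almagor, Boker and Kupferman \cite{ABK}
on weighted automata. A state is recorded by the place where a block of equal
letters is cut, a device familiar from the study of finite substitutions
\cite{KL}.

In our construction the words of $K$ code the edges of a graph, and the
second player is denied a single edge. She can get round it either by
predicting the next occurrence of a marker or by exhibiting an error in a
computation. If the machine halts, a marker or an error is always close by.
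Otherwise the marker can be placed out of her sight, and each false report of
an error shortens her delay behind the first player. The sets are defined in
Section~\ref{sec:sets}, the two cases are treated in Sections~\ref{sec:halt}
and~\ref{sec:nonhalt}, and Section~\ref{sec:reg} contains the remaining
proofs.

\medskip

We end this introduction with our notation and the results that we quote.
Alphabets are finite, $\epsilon$ is the empty word, and $\tilde w$ is the
mirror image of $w$. A quasi-order $\preceq$ on $A^*$ is \emph{monotone} if
$u\preceq v$ implies $xuy\preceq xvy$. A set is \emph{closed} if it is closed
upwards. We use freely that a finite product of wqo's is a wqo, and that each
subset $Y$ of a wqo has a finite subset $B$ such that every element of $Y$
lies above an element of $B$.

\begin{theorem}[\cite{EHR}]\label{thEHR}
A language that is closed for a monotone wqo on $A^*$ is regular.
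\end{theorem}

An \emph{embedding} of one labelled rooted tree in another is a map on nodes
that preserves labels and the relation ``is a proper descendant of''.
Trees labelled by a finite set are better quasi-ordered, and so are sets of
such trees. We need only the following consequence.

\begin{theorem}[\cite{Lav,NW}]\label{thbqo}
Let $\mathcal D_1,\mathcal D_2,\ldots$ be sets of finite rooted trees with
labels in a fixed finite set. There are $i<j$ such that every tree of
$\mathcal D_i$ embeds in some tree of $\mathcal D_j$.
\end{theorem}

A \emph{two-counter machine} has finitely many locations, an initial location
$\ell_0$, and a finite set $\Sigma$ of instructions. An instruction
$(\ell,\mathit{op},\ell')$ leads from $\ell$ to $\ell'$, and its operation is
$\mathit{inc}_i$, $\mathit{dec}_i$ or $\mathit{zero}_i$, with $i\in\{1,2\}$.
The first adds one to counter $i$. The second subtracts one, and requires the
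counter to be positive. The third requires the counter to be zero. A
\emph{computation} is a word of $\Sigma^*$ that can be executed from $\ell_0$
with both counters initially zero. Every prefix of a computation is a
computation. The machine \emph{halts} if it has finitely many computations.
For deterministic machines this is the usual notion, and halting is complete
for the recursively enumerable sets \cite{Min}.

A \emph{graph} over an alphabet $\Gamma$ has finitely many vertices and
finitely many edges $(p,w,q)$, with origin $p$, label $w\in\Gamma^+$ and end
$q$. The \emph{label} of a path is the product of the labels of its edges.
The \emph{length} of a path is always its number of edges.

\section{The sets associated with a machine}\label{sec:sets}

In this section we define the sets of Theorem~\ref{main}, in three steps. We
fix a machine $\Mach$. For $v\in\Sigma^*$, let $\varphi_i(v)$ be the number
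of operations $\mathit{inc}_i$ in $v$ minus the number of operations
$\mathit{dec}_i$.

\subsection{Checking a computation}

Let $v\mapsto\hat v$ be the morphism that replaces each letter
$\sigma\in\Sigma$ by $\sigma^6$. For $k\in\{-1,0,1\}$, an \emph{arc}
$p\arc{\sigma}{k}q$ is a path from $p$ to $q$ made of $2+k$ edges, each
labelled $\sigma^{6/(2+k)}$, whose inner vertices belong to no other arc. We
call $k$ its \emph{weight}. A path made of arcs has a label of the form
$\hat u$, and its length is $2|u|$ plus its total weight.

Let $H$ be the graph formed by the following arcs between the locations of
$\Mach$ and five new vertices $Z_1,Z_2,D_1,D_2,f$. For every
$\sigma\in\Sigma$, every location $\ell$ and $i\in\{1,2\}$, we take:
\begin{itemize}
\item $\ell\arc{\sigma}{0}\ell'$ if $\sigma$ leads from $\ell$ to $\ell'$, and
$\ell\arc{\sigma}{0}f$ if $\sigma$ does not start at $\ell$;
\item $Z_i\arc{\sigma}{k}Z_i$ for $-1\leq k\leq\varphi_i(\sigma)$, and
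$Z_i\arc{\sigma}{-1}f$ if the operation of $\sigma$ is $\mathit{zero}_i$;
\item $D_i\arc{\sigma}{-\varphi_i(\sigma)}D_i$, and $D_i\arc{\sigma}{0}f$ if
the operation of $\sigma$ is $\mathit{dec}_i$.
\end{itemize}
Set $I=\{\ell_0,Z_1,Z_2,D_1,D_2\}$. A \emph{check} is a path of $H$ from a
vertex of $I$ to $f$. It is made of arcs, so its label is $\hat u$ for some
$u\in\Sigma^+$.

\begin{lemma}\label{check}
Let $v$ be a computation, let $\sigma\in\Sigma$ and let $u=v\sigma$.
\begin{enumerate}
\item If $u$ is a computation, every check labelled $\hat u$ has length less
than $2|u|$.
\item Otherwise, some check labelled $\hat u$ has length exactly $2|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
After $v$, counter $i$ has the value $\varphi_i(v)\geq0$. We list the checks
labelled $\hat u$. There is one from $\ell_0$ exactly when $\sigma$ does not
start at the location reached by $v$, and its weight is $0$. There are checks
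from $Z_i$ exactly when the operation of $\sigma$ is $\mathit{zero}_i$, and
their weights are all the integers from $-|v|-1$ to $\varphi_i(v)-1$. There
is one from $D_i$ exactly when the operation of $\sigma$ is $\mathit{dec}_i$,
and its weight is $-\varphi_i(v)$. If $\sigma$ can be executed after $v$, all
the weights that occur are negative. If it cannot, one of them is $0$.
\end{proof}

\subsection{A graph with a distinguished edge}

Let $\Delta=\{\#_0,\#_1,\$\}$ be a set of three new letters, called
\emph{markers}, and let $\Gamma=\Sigma\cup\Delta$. We define a graph $G$ over
$\Gamma$. It has a vertex $\iota$ and nine \emph{waiting} vertices
$(c,d)\in\Delta\times\Delta$. These ten vertices are called \emph{resting}.
The rest of $G$ consists of four parts.
\begin{enumerate}
\item[(G1)] For each resting vertex $r$ and each $\sigma\in\Sigma$, an arc
$r\arc{\sigma}{0}r$, called a \emph{loop} at $r$.
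\item[(G2)] A copy of $H$ without $f$, in which each edge $(p,w,f)$ is
replaced by the edges $(p,w,r)$ for all resting $r$.
\item[(G3)] A second copy of $H$ without $f$, on new vertices $\bar p$, with
all edges reversed. Here each edge $(p,w,f)$ of $H$ gives the edges
$(r,w,\bar p)$ for all resting $r$. We write
$\bar I=\{\bar p\mid p\in I\}$.
\item[(G4)] For each $c\in\Delta$, the \emph{marker edges} $(p,c,q)$ with
$$p\in\{\iota\}\cup(\Delta\times\{c\})\cup\bar I_c,\qquad
q\in\{\iota\}\cup(\{c\}\times\Delta)\cup I_c,$$
where $I_c=I$ and $\bar I_c=\bar I$ if $c=\$$, and
$I_c=\bar I_c=\emptyset$ otherwise.
\end{enumerate}
The distinguished edge is the marker edge
$$\zeta=(\iota,\$,\iota).$$

The graph $G$ is \emph{symmetric} in the following sense. Exchanging $p$ with
$\bar p$ and $(c,d)$ with $(d,c)$ is an isomorphism from $G$ to the graph
obtained by reversing all edges, and it fixes $\zeta$. Note also that every
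edge label is a power of a letter, and so equals its mirror image.

A \emph{forward check} is a path of (G2) from $I$ to a resting vertex. A
\emph{backward check} is a path of (G3) from a resting vertex to $\bar I$.
They are copies of checks and of reversed checks, respectively.

\begin{lemma}\label{shape}
Let $\pi$ be the part of a path of $G$ that lies strictly between two
consecutive marker edges. There are a resting vertex $r$ and a factorization
$\pi=\alpha\lambda\beta$ such that:
\begin{itemize}
\item $\lambda$ is a path from $r$ to $r$ made of loops at $r$, possibly none;
\item $\alpha$ is empty or a forward check, and it is empty unless the first
marker is $\$$;
\item $\beta$ is empty or a backward check, and it is empty unless the second
marker is $\$$.
\end{itemize}
\end{lemma}

\begin{proof}
The path $\pi$ starts at a resting vertex or, after $\$$ only, in $I$. It ends
at a resting vertex or, before $\$$ only, in $\bar I$. Without a marker edge,
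one can leave (G2) only for a resting vertex, one can leave the loops at a
resting vertex only for (G3), and one cannot leave (G3).
\end{proof}

\subsection{From the graph to words}

Let $m$ be twice the number of vertices of $G$, plus $6$. We partition
$\{1,\ldots,m-1\}$ into the sets
$$Q=\{4,6,\ldots,m-4\},\quad S=\{3,5,\ldots,m-3\},\quad
T=\{1,2,m-2,m-1\},$$
and we identify the vertices of $G$ with the integers of $Q$. Choose distinct
positive integers $\nu(c)$ for $c\in\Gamma$, and let
$h:\Gamma^*\to\{a,b\}^*$ be the morphism given by $h(c)=b^ma^{\nu(c)}$. For
$0<p,q<m$ and $W\in\Gamma^*$, we set
$$[p,W,q]=b^{-p}\,h(W)\,b^q$$
in the free group on $\{a,b\}$. If $W=c_1\cdots c_k$ is not empty, this is the
word
$$b^{m-p}\,a^{\nu(c_1)}\,b^m\,a^{\nu(c_2)}\cdots b^m\,a^{\nu(c_k)}\,b^q,$$
from which $p$, $W$ and $q$ can be recovered. We call it the \emph{code} of
$(p,W,q)$. Clearly
\begin{equation}\label{glue}
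[p,W,q]\,[q,W',r]=[p,WW',r].
\end{equation}

\begin{definition}
A triple $(p,w,q)$ is \emph{auxiliary} if $w$ is the label of some edge of
$G$, $p\in Q\cup S$, $q\in Q\cup T$, and $p,q$ are not both in $Q$. A triple
is \emph{admissible} if it is an edge of $G$ or is auxiliary. We let $K$ be
the set of codes of admissible triples, and we set
$$z=[\iota,\$,\iota],\qquad L=K\setminus\{z\}.$$
\end{definition}

These sets are finite and computable from $\Mach$. The words of $L$ are the
codes of the admissible triples other than $\zeta$. The auxiliary triples
will serve to handle products of words of $K$ that do not follow a path.

\section{Halting machines}\label{sec:halt}

In this section we assume that $\Mach$ halts. We fix $n_0\geq1$ such that no
computation has length $n_0$, and we set $N=2n_0$.

\begin{proposition}\label{yes}
For every $n\geq2N$, one has $K^n=L^n$.
\end{proposition}

The proof needs two lemmas, one for paths and one for consecutive triples
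that do not match.

\subsection{Removing the distinguished edge}

\begin{lemma}\label{repair}
Let $\pi$ be a path of $G$ whose first edge is $\zeta$. There is a path $\pi'$
with the same origin, label and length as $\pi$, and with fewer occurrences
of $\zeta$. If the length of $\pi$ exceeds $N$, then $\pi'$ can be chosen
with the same end as well.
\end{lemma}

\begin{proof}
Write $\pi=\zeta\lambda\rho$, where $\lambda$ is as long as possible and uses
only edges of the loops at $\iota$. For a waiting vertex $r$, let $\lambda_r$
be the path that runs in the same way through the loops at $r$.

Suppose first that $\rho$ is not empty. The inner vertex of a loop has only
one outgoing edge, so $\lambda$ ends at $\iota$. The first edge
$(\iota,w,q)$ of $\rho$ is then a marker edge or an edge of (G3). Set
$r=(\$,w)$ in the first case and $r=(\$,\#_0)$ in the second. In both cases
$(\iota,\$,r)$ and $(r,w,q)$ are edges of $G$ other than $\zeta$. We replace
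$$\zeta\,\lambda\,(\iota,w,q)\qquad\text{by}\qquad
(\iota,\$,r)\,\lambda_r\,(r,w,q).$$
This preserves the origin, label, length and end of $\pi$.

Suppose now that $\pi=\zeta\lambda$. For the first assertion, take
$\pi'=(\iota,\$,r)\lambda_r$ with $r=(\$,\#_0)$. If the length of $\pi$ exceeds
$N$, then $\lambda$ begins with $n_0$ complete loops, and the corresponding
word of $\Sigma^{n_0}$ is not a computation. Let $u$ be its shortest prefix
that is not a computation. By Lemma~\ref{check}(2), there is a forward check
$\alpha$ from some $q\in I$ to $\iota$, with label $\hat u$ and length $2|u|$.
We replace $\zeta$ and the first $|u|$ loops by $(\iota,\$,q)\,\alpha$. This
preserves the end of $\pi$ too.
\end{proof}

Since $G$ is symmetric, Lemma~\ref{repair} also holds for paths whose last
edge is $\zeta$, with the words ``origin'' and ``end'' exchanged.

\subsection{Moving a cut}

\begin{lemma}\label{recut}
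Let $q\in Q\cup T$ and $p\in Q\cup S$ be distinct. There are $t\in T$ and
$s\in S$ such that, for all $r,r',W,W'$,
$$[r,W,q]\,[p,W',r']=[r,W,t]\,[s,W',r'].$$
\end{lemma}

\begin{proof}
It suffices to obtain $s-t=p-q$. Let $d=p-q$. Since $3\leq p\leq m-3$ and
$1\leq q\leq m-1$, we have $1\leq|d|\leq m-4$. Choose $t$ in $\{1,2\}$ if
$d>0$, and in $\{m-2,m-1\}$ if $d<0$, in such a way that $s=t+d$ is odd. Then
$2\leq s\leq m-2$, so $s\in S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{yes}]
Only $K^n\subseteq L^n$ has to be proved. Write a word of $K^n$ as the product
of the codes of admissible triples $e_1,\ldots,e_n$, with as few occurrences
of $\zeta$ as possible. Suppose that $e_i=\zeta$ for some $i$. As $n\geq2N$,
at least $N$ triples lie on one side of $e_i$.

Assume that at least $N$ triples follow $e_i$. Take $j\geq i$ maximal such
that $\pi=e_i\cdots e_j$ is a path of $G$, and let $\pi'$ be given by
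Lemma~\ref{repair}. If $j-i\geq N$, we may suppose that $\pi$ and $\pi'$ have
the same end, and we simply replace $\pi$ by $\pi'$. Otherwise the triple
$e_{j+1}=(p,w,r)$ exists. Let $q$ and $q'$ be the ends of $\pi$ and $\pi'$.
There are two cases.
\begin{itemize}
\item Suppose $p=q$. By the maximality of $j$, the triple $e_{j+1}$ is
auxiliary, and so $r\in T$. We replace $\pi$ by $\pi'$ and $e_{j+1}$ by the
auxiliary triple $(q',w,r)$.
\item Suppose $p\neq q$, and take $t,s$ as in Lemma~\ref{recut}. We replace
$\pi$ by $\pi'$, change the end of the last edge of $\pi'$ to $t$, and
replace $e_{j+1}$ by $(s,w,r)$. The two modified triples are auxiliary.
\end{itemize}
By (\ref{glue}) and Lemma~\ref{recut}, in every case we have written the same
word with $n$ admissible triples and fewer occurrences of $\zeta$. This is a
contradiction.

If at least $N$ triples precede $e_i$, we take the longest path
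$e_j\cdots e_i$ and use the symmetric form of Lemma~\ref{repair}. If
$i-j\geq N$, the origin $p$ of this path is preserved. Otherwise let
$e_{j-1}=(r,w,q)$. When $q=p$, we have $r\in S$, and we change $q$ to the
origin of the new path. When $q\neq p$, we change $q$ to $t$ and the origin of
the new path to $s$. The same contradiction follows. Hence $\zeta$ does not
occur, and the word is in $L^n$.
\end{proof}

\section{Non-halting machines}\label{sec:nonhalt}

This section is devoted to the converse.

\begin{proposition}\label{no}
If $\Mach$ does not halt, then $\Sol(K,L)=\emptyset$.
\end{proposition}

We first show that a solution allows every path of $G$ from $\iota$ to be
followed, edge for edge, by a path that avoids $\zeta$. We then show that this
is impossible.

\subsection{From solutions to paths}

\begin{definition}
A set $Y\subseteq Q\times\Gamma^*\times Q$ is \emph{stable} if, for every
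$(p,W,q)\in Y$ and every edge $(q,u,q')$ of $G$, there are an edge
$(p,v,p')\neq\zeta$ of $G$ and a word $W'$ such that $Wu=vW'$ and
$(p',W',q')\in Y$.
\end{definition}

\begin{lemma}\label{parse}
Let $p,q\in Q\cup T$ and $W\in\Gamma^+$. Suppose that
$[p,W,q]=[p_1,v,p']\,x$, where $(p_1,v,p')$ is admissible and $x$ is a word.
Then $p=p_1\in Q$, and there is a word $W'$ such that $W=vW'$ and
$x=[p',W',q]$.
\end{lemma}

\begin{proof}
Comparing the initial blocks of $b$'s, we get $p=p_1$. This integer belongs to
$(Q\cup T)\cap(Q\cup S)=Q$. The word $[p_1,v,p']$ ends with $b$, so its
maximal blocks of $a$'s are the first $|v|$ maximal blocks of $a$'s of
$[p,W,q]$. Hence $W=vW'$ for some $W'$, and (\ref{glue}) gives the value of
$x$.
\end{proof}

\begin{lemma}\label{transfer}
If $X\neq\emptyset$ and $XK\subseteq LX$, then the set
$$Y=\{(p,W,q)\in Q\times\Gamma^*\times Q\mid [p,W,q]\in X\}$$
is stable and contains a triple of the form $(p,W,\iota)$.
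\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{nosink}
\text{if $[p,W,q]\in X$ with $p\in Q\cup T$ and $q\in Q$, then $p\in Q$.}
\end{equation}
Indeed, the triple $(q,\$,1)$ is auxiliary, so $[p,W\$,1]\in XK\subseteq LX$,
and Lemma~\ref{parse} applies.

Let $(p,W,q)\in Y$ and let $(q,u,q')$ be an edge. Then $[p,Wu,q']\in LX$. By
Lemma~\ref{parse}, there is an admissible triple $(p,v,p')\neq\zeta$ such that
$Wu=vW'$ and $[p',W',q']\in X$. By (\ref{nosink}) we have $p'\in Q$, so
$(p,v,p')$ is an edge of $G$. Thus $Y$ is stable.

Now take $x\in X$ and $n>|x|$. Since $XK^n\subseteq L^nX$, we can write
$$xz^n=l_1\cdots l_n\,x',\qquad l_1,\ldots,l_n\in L,\quad x'\in X.$$
As $|l_1\cdots l_{n-1}|\geq|x|$, the word $l_nx'$ is a suffix of
$z^n=[\iota,\$^n,\iota]$. The word $l_n$ ends with $ab^p$ for some
$p\in Q\cup T$. So $b^px'$ is the suffix of $z^n$ that follows some maximal
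block of $a$'s, that is, $b^px'=h(\$^k)b^{\iota}$ for some $k\geq0$. Hence
$x'=[p,\$^k,\iota]$, and $(p,\$^k,\iota)\in Y$ by (\ref{nosink}).
\end{proof}

\subsection{A counting argument}

\begin{lemma}\label{drain}
If $\Mach$ does not halt, no stable set contains a triple $(p,W,\iota)$.
\end{lemma}

\begin{proof}
Suppose that a stable set $Y$ contains $(p,W,\iota)$. We build two infinite
paths, the \emph{leader} from $\iota$ and the \emph{follower} from $p$. At
each move we choose one more edge of the leader, and stability supplies one
more edge of the follower, different from $\zeta$. At all times the label of
the follower is a prefix of the word formed by $W$ and the label of the
leader. We call the rest of that word \emph{unread}. The end of the follower,
the unread word and the end of the leader form a triple of $Y$. The follower
reads at least one letter at each move, so it eventually reads every letter.

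The leader will use only the loops at $\iota$ and the edges $(\iota,c,\iota)$
with $c\in\Delta$. Its label will be
$$c_0\,\hat s_0\,c_1\,\hat s_1\,c_2\,\hat s_2\cdots,$$
where $c_j=\#_0$ for even $j$ and $c_j=\$$ for odd $j$. The words $s_j$ are
chosen along the way. Just after the move at which the leader reads $c_j$, we
take a computation $v_j$ at least as long as the unread word. This is
possible because $\Mach$ does not halt. We set
$$s_j=\tilde v_j\ \text{ for even $j$},\qquad s_j=v_j\ \text{ for odd $j$}.$$
By the time the leader has finished $\hat s_j$, the follower has read $c_j$,
necessarily by a marker edge. Let $q_j$ be the end of this edge.

\medskip\noindent
\textbf{Step 1.} \emph{The vertex $q_j$ is not a waiting vertex.}

Suppose that $q_j=(c,d)$. This vertex has been fixed before the leader reads
the marker that follows $\hat s_j$. So we could instead continue the leader
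with a marker $c'\in\{\#_0,\#_1\}$ different from $d$, and then in any way
for ever. By stability, the follower would read $\hat s_jc'$ from $(c,d)$.
Apply Lemma~\ref{shape} to the part labelled $\hat s_j$. The path $\alpha$ is
empty because $(c,d)$ is resting, and $\beta$ is empty because $c'\neq\$$.
Hence $c'$ would be read from $(c,d)$. There is no such edge.

\medskip\noindent
\textbf{Step 2.} \emph{For even $j$, the follower uses fewer edges than the
leader to read the factor $\hat s_j\,c_{j+1}\,\hat s_{j+1}\,c_{j+2}$.}

Since $c_j=\#_0$, Step~1 gives $q_j=\iota$. By Lemma~\ref{shape}, the follower
reads $\hat s_j$ by loops at $\iota$ followed by a path $\beta$, which is
empty or a backward check. Since $c_{j+2}=\#_0$, it reads $\hat s_{j+1}$ by a
path $\alpha$, which is empty or a forward check, followed by loops.

If $\beta$ and $\alpha$ were both empty, the follower would read
$c_{j+1}=\$$ by an edge from $\iota$ to a resting vertex. By Step~1 this edge
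would be $\zeta$, which is excluded. So at least one of the two checks is
present.

A non-empty $\beta$ is a reversed copy of a check labelled $\hat u$, where $u$
is a prefix of $v_j$. A non-empty $\alpha$ is a copy of a check labelled
$\hat u$, where $u$ is a prefix of $v_{j+1}$. In both cases $u$ is a
computation. By Lemma~\ref{check}(1), the check has fewer than $2|u|$ edges,
while the leader uses $2|u|$ edges for the same letters. On the loops and on
the markers the two paths use equally many edges. This proves Step~2.

\medskip

Let $n_j$ and $n'_j$ be the numbers of the moves at which the leader and the
follower read $c_j$. The follower cannot read a letter before the leader does,
so $n'_j-n_j\geq0$. By Step~2,
$$n'_{j+2}-n_{j+2}<n'_j-n_j$$
for every even $j$. We have obtained an infinite decreasing sequence of
non-negative integers, a contradiction.
\end{proof}

Proposition~\ref{no} follows from Lemmas~\ref{transfer} and~\ref{drain}.

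\subsection{Proof of Theorem~\ref{main}}

Condition i implies ii by Proposition~\ref{yes}. Assume ii, and let
$X=K^n=L^n$. Since $L\subseteq K$,
$$LX=L^nL\subseteq XK=L\,L^{n-1}K\subseteq LK^n=LX,$$
which gives iii. Clearly iii implies iv, and iv implies i by
Proposition~\ref{no}.\qed

\section{Regular solutions}\label{sec:reg}

We now prove Theorems~\ref{regconj} and~\ref{fixedL}, and then
Corollary~\ref{cor}. From here on, $L\subseteq A^*$ is an arbitrary regular
language, and $\eta:A^*\to M$ is a morphism onto a finite monoid that
recognizes $L$.

\subsection{Proof of Theorem~\ref{regconj}}

Let $C=\Con(K,L)$. We may assume $C\neq\emptyset$. If $\epsilon\in L$, then
comparing the shortest words of $CK$ and $LC$ gives $\epsilon\in K$. In that
case $C=A^*$ and there is nothing to prove. So assume $\epsilon\notin L$.
Every set $L^nC$ is a non-empty solution of $XK=LX$. In particular $L^*C=C$,
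and the second assertion of the theorem follows from the first.

For $u\in A^*$ and $\mu\in M$, let $d_\mu(u)$ be the largest $i\geq0$ such that
$u\in L^i\eta^{-1}(\mu)$, or $-1$ if there is none. Write $x\sqsubseteq u$ if
$d_\mu(x)\leq d_\mu(u)$ for all $\mu$. By Dickson's lemma this is a wqo. So
there is a finite set $B\subseteq C$ such that $C$ is contained in
$$U=\{u\mid x\sqsubseteq u\text{ for some }x\in B\}
=\bigcup_{x\in B}\ \bigcap_{\mu\,:\,d_\mu(x)\geq0}
L^{d_\mu(x)}L^*\eta^{-1}(\mu).$$
The language $U$ is regular. Let $n$ exceed the lengths of all words of $B$.
We claim that $UK^n\subseteq L^nC$.

Let $u\in U$ and $w\in K^n$, and choose $x\in B$ with $x\sqsubseteq u$. Since
$CK^n=L^nC$, we have $xw=l_1\cdots l_ny$ with $l_1,\ldots,l_n\in L$ and
$y\in C$. As $|x|<n$, there are an index $i<n$ and words $s,s'$ such that
$$x=l_1\cdots l_i\,s,\qquad l_{i+1}=ss',\qquad w=s'\,l_{i+2}\cdots l_n\,y.$$
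Then $d_{\eta(s)}(u)\geq d_{\eta(s)}(x)\geq i$. Hence $u\in L^iL^*t$ for a word
$t$ with $\eta(t)=\eta(s)$. It follows that $ts'\in L$, and so
$uw\in L^nL^*C=L^nC$. This proves the claim.

Therefore $L^nC=CK^n\subseteq UK^n\subseteq L^nC$, and $L^nC=UK^n$ is
regular.\qed

\subsection{A wqo for the inequality}

We assume here that $\epsilon\notin L$. The comparison of words by their trees
of factorizations, which we use below, is the idea of Kunc's proof in
\cite{Kunc05}. What we add is that it also orders the possible languages $K$,
by means of Theorem~\ref{thbqo}.

Define $u\leq v$, by induction on $|u|$, to mean that $\eta(u)=\eta(v)$ and
that, whenever $u=lu'$ with $l\in L$, there is a word $v'$ such that
$v\in L^+v'$ and $u'\leq v'$. This relation is reflexive. By iterating the
definition, the same conclusion holds whenever $u\in L^+u'$, and transitivity
follows by induction on $|u|$. Finally, write $u\preceq v$ if $xu\leq xv$ for
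all $x\in A^*$. This is a quasi-order contained in $\leq$.

\begin{lemma}\label{order}
The quasi-order $\preceq$ is a monotone wqo. Moreover, the $\preceq$-closed
languages are well quasi-ordered by reverse inclusion.
\end{lemma}

\begin{proof}
For monotonicity, it is enough to show that $u\leq v$ implies $uy\leq vy$. We
argue by induction on $|u|$. Let $uy=lw$ with $l\in L$. If $u=lu'$, there is
$v'$ with $v\in L^+v'$ and $u'\leq v'$, and $w=u'y\leq v'y$ by induction.
Otherwise $l=uy_1$ and $y=y_1w$. Then $vy_1\in L$, and we use $w\leq w$.

Next we show that $u\preceq v$ holds under the following condition:
\begin{equation}\label{suff}
\begin{array}{l}
\text{for every factorization $u=u_1u_2$ there is a factorization}\\
\text{$v=v_1v_2$ with $\eta(u_1)=\eta(v_1)$ and $u_2\leq v_2$.}
\end{array}
\end{equation}
This condition implies $\eta(u)=\eta(v)$. We prove $xu\leq xv$ by induction on
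$|x|$. Let $xu=lw$ with $l\in L$. If $x=lx'$, then $w=x'u\leq x'v$ by
induction. Otherwise $l=xu_1$ and $u=u_1w$. Then (\ref{suff}) gives $v=v_1v_2$
with $xv_1\in L$ and $w\leq v_2$, as required.

We associate with each word $u$ a finite tree $\tau(u)$, with labels in the
disjoint union of $\{*\}$, $M\times M$ and $M$. Its root is labelled $*$. For
each factorization $u=u_1u_2$, the root has a child that carries the word
$u_2$ and is labelled $(\eta(u_1),\eta(u_2))$. For each node that carries a
word $w$, and each factorization $w=lw'$ with $l\in L$, that node has a child
that carries $w'$ and is labelled $\eta(w')$.

If an embedding of $\tau(u)$ in $\tau(v)$ sends a node carrying $w$ to a node
carrying $w'$, then $w\leq w'$, by induction on $|w|$. Because of the labels,
it sends children of the root to children of the root. Hence (\ref{suff})
holds, and $u\preceq v$.

Theorem~\ref{thbqo}, applied to singletons, now shows that $\preceq$ is a wqo.
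Let $K_1,K_2,\ldots$ be $\preceq$-closed languages, and apply
Theorem~\ref{thbqo} to the sets $\tau(A^*\setminus K_i)$. We obtain $i<j$ such
that each $u\notin K_i$ satisfies $u\preceq v$ for some $v\notin K_j$. As
$K_j$ is closed, $u\notin K_j$. Thus $K_i\supseteq K_j$.
\end{proof}

For $K\subseteq A^*$, let ${\uparrow}K$ be the least $\preceq$-closed language
containing $K$.

\begin{lemma}\label{closure}
For every $K\subseteq A^*$, the language $\Sol(K,L)$ is $\preceq$-closed and
equals $\Sol({\uparrow}K,L)$.
\end{lemma}

\begin{proof}
Let $X=\Sol(K,L)$, and let $X'$ be the set of words $y$ such that $x\leq y$
for some $x\in X$. Take such $x$ and $y$, and words $k\preceq k'$ with
$k\in K$. Then $xk\leq yk\leq yk'$. Since $xk\in LX$, the definition of $\leq$
gives $yk'\in L^+X'$. Hence $(L^*X')({\uparrow}K)\subseteq L(L^*X')$, and so
$$X\subseteq X'\subseteq\Sol({\uparrow}K,L)\subseteq\Sol(K,L)=X.$$
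All these sets are therefore equal, and $X'$ is $\preceq$-closed.
\end{proof}

\subsection{Proof of Theorem~\ref{fixedL}}

If $\epsilon\in L$, then $\Sol(K,L)=A^*$ for every $K$, and the theorem is
trivial. Otherwise, consider the pairs $(K,w)$ in which $K$ is a
$\preceq$-closed language and $w\in\Sol(K,L)$. We order them by reverse
inclusion in the first component and by $\preceq$ in the second. By
Lemma~\ref{order} this is a wqo. So there are finitely many such pairs
$(K_1,w_1),\ldots,(K_r,w_r)$ such that every other one lies above one of them.
Set $X_i={\uparrow}\{w_i\}$. By Theorem~\ref{thEHR}, the languages $K_i$ and
$X_i$ are regular.

Let $K\subseteq A^*$. If $K\subseteq K_i$, then
$X_i\subseteq\Sol(K_i,L)\subseteq\Sol(K,L)$ by Lemma~\ref{closure}.
Conversely, let $w\in\Sol(K,L)$. By the same lemma, $({\uparrow}K,w)$ is one of
our pairs. Hence, for some $i$, we have $K\subseteq{\uparrow}K\subseteq K_i$
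and $w\in X_i$.\qed

\subsection{Proof of Corollary~\ref{cor}}

Inclusion of regular languages is decidable. So properties 2 and 4 are
recursively enumerable, by a search through the finite sets and through the
pairs $(i,j)$. Properties 1 and 3 are recursively enumerable by a search
through the regular languages, thanks to Theorems~\ref{regconj}
and~\ref{fixedL}. (If $K$ or $L$ is empty, they are conjugate exactly when
both are empty.)

For the sets of Theorem~\ref{main}, each of properties 1, 2 and 3 is
equivalent to the halting of $\Mach$. So is property 4. Indeed, suppose that
$K^i=L^j$. Since $L\subseteq K\subseteq\{a,b\}^+$, the shortest words give
$i\geq j$ and the longest words give $i\leq j$, so condition ii holds. The four
problems are therefore complete.

Finally, suppose that one could compute from finite $K$ and $L$ a bound on the
number of states of the minimal automaton of $\Sol(K,L)$. By testing all
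automata within this bound, one could decide whether $XK\subseteq LX$ has a
non-empty solution. This contradicts Theorem~\ref{main}.\qed

\end{document}
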